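\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{teo}{Theorem}[section]
\newtheorem{defin}[teo]{Definition}
\newtheorem{lemma}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\W}{\mathcal W}
\newcommand{\Dp}{\Delta_\perp}
\newcommand{\eps}{\varepsilon}

\title[Games with controlled volatility]{Nonexistence of Markov equilibria in uniformly elliptic games with controlled volatility}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A nondegenerate stochastic differential game with bounded data and uncontrolled volatility has a Markov Nash equilibrium as soon as its Hamiltonians admit a continuous Nash feedback. We show that this classical theorem does not extend to controlled volatility. In every dimension we construct a two-player game, arbitrarily close to Brownian motion, whose Hamiltonians are strongly concave and have a unique, Lipschitz continuous Nash feedback, and which has no Markov equilibrium, pure or mixed, on any time horizon. Its fully nonlinear Nash system has no strong solution, even locally in time. We obtain examples with $C^\infty$ data for three players on a prescribed horizon, and for two players in a one-dimensional exit-time game.
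\end{abstract}

\maketitle

\section{Introduction}

Nonzero-sum stochastic differential games describe several agents who steer a common diffusion while pursuing different goals. Player $j\in\{1,\dots,N\}$ chooses an action $a_j$ in a compact convex set $K_j$. The profile $a=(a_1,\dots,a_N)$ drives the state
\begin{equation}\label{sde}
dX_t=b(t,X_t,a_t)\,dt+\sigma(t,X_t,a_t)\,dB_t \quad\text{in }\R^d,
\end{equation}
and player $j$ maximizes $\mathbb E\int_0^Tf_j(t,X_t,a_t)\,dt$. Since the work of Friedman \cite{Fr}, equilibria in feedback form have been sought through the static game with payoffs
\[
H_j(t,x,z_j,p_j;a)=\tfrac12\operatorname{tr}\big(\sigma\sigma^\top(t,x,a)\,p_j\big)+b(t,x,a)\cdot z_j+f_j(t,x,a).
\]
We consider the following favorable assumptions:
\begin{align}
&b,\ \sigma,\ f_j\text{ are bounded and Lipschitz, and $\sigma\sigma^\top$ is uniformly elliptic;}\label{A1}\\
&H_j\text{ is strongly concave in $a_j$, uniformly in all other variables;}\label{A2}\\
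&\text{the static game has a unique Nash equilibrium $a^*(t,x,z,p)$, and $a^*$ is Lipschitz.}\label{A3}
\end{align}
Condition \eqref{A3} is a strong form of the {\it generalized Isaacs condition}. Dynamic programming leads to the {\it Nash system} for $u=(u_1,\dots,u_N)$,
\begin{equation}\label{nash}
\partial_tu_j+H_j\big(t,x,Du_j,D^2u_j;a^*(t,x,Du,D^2u)\big)=0,\qquad u_j(T,\cdot)=0 .
\end{equation}

If $\sigma$ does not depend on $a$, the system is semilinear. It is then solvable under \eqref{A1} and \eqref{A3}, and its solution provides a Markov equilibrium \cite{Fr,HLP}. If $\sigma$ depends on $a$, the system is fully nonlinear and coupled through the Hessians. To our knowledge, it has remained open whether Markov equilibria exist in this case, even on short horizons. There is a reason to expect that they do: when $\sigma$ is close to a constant, linear theory gives a priori $W^{1,2}_q$ bounds for \eqref{nash} with large $q$.

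We answer the question in the negative. Theorem \ref{main} gives a time-homogeneous two-player game satisfying \eqref{A1}--\eqref{A3}, with $\sigma$ arbitrarily close to a constant, which has no Markov equilibrium for any $T>0$. Its rewards are of class $C^{1,\gamma}$ for every $\gamma<1$. Theorem \ref{smooth} shows that $C^\infty$ data do not restore existence, and Theorem \ref{elliptic} treats the stationary problem.

The mechanism can be described in one dimension. After reversing time, the first equation of our system is $\partial_tu=A\,(u_{xx}+\rho(x)(1-2s^2))$. Here $A$ is close to $1$, $\rho$ is a bump function, and $s$ is the truncated second derivative of the value of the second player. As long as $u_x=0$, the second equation keeps $s$ equal to zero, so the source term forces $u_x$ to move. However, $u_x$ cannot leave zero without crossing infinitely many small intervals. In the $n$-th interval, the second equation drives $s$ very quickly to $\sin(k_nx)$, with $k_n$ large. The source then averages to zero and the crossing stops. Thus $u_x$ can neither stay at zero nor leave it.

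\subsection{Relation with applications}

Volatility is a decision variable whenever the players choose their exposure to risk, as in portfolio games \cite{Br}. In such models equilibria are usually found by an explicit ansatz, or by a verification theorem which presupposes a solution of \eqref{nash}. Our results show that solvability is an independent hypothesis. It does not follow from nondegenerate noise, concavity and uniqueness in the static game, however small the influence of the players on the volatility.

\subsection{Existing literature}

For uncontrolled volatility, the theory of \cite{Fr} was extended to quadratic Hamiltonians by Bensoussan and Frehse \cite{BF84,BF00}. A probabilistic treatment was given by Hamad\`ene, Lepeltier and Peng \cite{HLP}; see \cite{HSW} for the infinite horizon. Discontinuous feedbacks are handled under structural assumptions in \cite{BG,Ma}, and limits of values of approximate equilibria are characterized in \cite{QZ}.

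For controlled volatility, zero-sum games reduce to a single equation, to which viscosity theory applies \cite{FS}. In the nonzero-sum case, Buckdahn, Cardaliaguet and Rainer \cite{BCR} construct equilibrium {\it payoffs}. These are limits of payoffs of approximate equilibria in strategies with memory, and they do not yield solutions of \eqref{nash}. Open-loop equilibria under monotonicity conditions are studied in \cite{JT}, and mean field games with volatility control in \cite{JT,MZZ}.

The closest nonexistence results known to us concern other settings. Levy and McLennan \cite{Le,LM} give discrete-time stochastic games without stationary equilibria, and their example with transition densities is built on a stage game with a continuum of equilibria. Frei and dos Reis \cite{FdR} use unbounded controls and path-dependent payoffs. Sun and Yong \cite{SY} give a linear-quadratic game without equilibria in linear feedback form.

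Three ideas used below have antecedents. Letting one player copy another is the device of imitation games \cite{MT}. Local existence can fail for infinite-dimensional evolutions with a continuous, noncompact vector field, as in the counterexamples to Peano's theorem \cite{Go}. Finally, the production of a rough solution from smooth data by amplifying lacunary modes is in the spirit of Colombini and Spagnolo \cite{CS}.

\section{Statement of the main results}

We set $Q=(0,T)\times\R^d$. A prime denotes $\partial_{x_1}$, a dot denotes the derivative of an auxiliary function of one variable, and $\Dp=\sum_{l\ge2}\partial_{x_l}^2$, with $\Dp=0$ if $d=1$. The projection of $\R$ onto $[-1,1]$ is denoted by $\Pi$ and acts on vectors componentwise.

Fix $q=2(d+2)$, and let $\W$ be the space of functions $y$ with
\[
\sup_{x\in\R^d}\|y\|_{W^{1,2}_q((0,T)\times B_1(x))}<\infty .
\]
By the parabolic Sobolev embedding, $y$ and $y'$ are then bounded, and $y'$ is uniformly H\"older continuous on $\overline Q$, with exponent $1/2$ in $x$ and $1/4$ in $t$. A {\it strong solution} of \eqref{nash} is an element of $\W^N$ which satisfies the terminal condition, and the equations almost everywhere.

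All our games have the same dynamics. Given $\eps>0$, let
\begin{equation}\label{coef}
\begin{gathered}
a_j=(\alpha_j,\beta_j,\hat\alpha_j,\hat\beta_j)\in K=[-1,1]^4,\qquad \theta=\eps/N,\\
A(\alpha)=1+\theta\sum_j\alpha_j,\qquad b(\beta)=\theta\sum_j\beta_j,\\
dX^1_t=b(\beta_t)\,dt+\sqrt{2A(\alpha_t)}\,dB^1_t,\qquad dX^l_t=\sqrt2\,dB^l_t\quad(l\ge2).
\end{gathered}
\end{equation}
Thus $|A-1|\le\eps$ and $|b|\le\eps$. Throughout, $\eps\in(0,\eps_0]$ is arbitrary, where $\eps_0=\eps_0(d)\le1/2$ is given by Lemma \ref{linear}.

\begin{defin}[Markov equilibrium]
A \emph{mixed Markov strategy} is a Borel map $\phi_j$ from $[0,T]\times\R^d$ to the probability measures on $K$. Under a profile $\phi$, the coefficients $A$, $b$, $f_j$ are replaced by their averages $\bar A$, $\bar b$, $\bar f_j$ with respect to $\phi_1\otimes\dots\otimes\phi_N$, and
\[
J_j(t,x;\phi)=\mathbb E_{t,x}\int_t^T\bar f_j(r,X_r)\,dr .
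\]
We call $\phi$ a \emph{Markov equilibrium at $x_0$} if no player $j$ can increase $J_j(0,x_0;\phi)$ by switching alone to another mixed Markov strategy.
\end{defin}

Pure strategies are the Dirac-valued ones. By Lemma \ref{linear}, every profile determines the law of the state, so no admissibility condition is needed. We require optimality only at one initial point and only against Markov deviations. Our results therefore also exclude Markov perfect equilibria.

\begin{teo}[Nonexistence on every horizon]\label{main}
Let $d\ge1$ and $N=2$. There are rewards $f_1(x,a)$, $f_2(x,a)$, smooth in $a$ and belonging to $C^{1,\gamma}_b(\R^d\times K^2)$ for all $\gamma<1$, such that the game \eqref{coef} satisfies \eqref{A1}--\eqref{A3} and the following holds. For every $T>0$, system \eqref{nash} has no strong solution, and there is no Markov equilibrium at any $x_0\in\R^d$.
\end{teo}

\begin{teo}[Nonexistence with smooth data]\label{smooth}
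Let $d\ge1$, $N=3$ and $T>0$. There are rewards $f_j(t,x,a)$, with bounded derivatives of all orders, such that the game \eqref{coef} satisfies \eqref{A1}--\eqref{A3}, system \eqref{nash} has no strong solution, and there is no Markov equilibrium at any $x_0\in\R^d$.
\end{teo}

In the {\it exit-time game} on a bounded open interval $I$, rewards and strategies depend on the state but not on time, and $T$ is replaced by the exit time of $X$ from $I$. We call its equilibria {\it stationary}.

\begin{teo}[Nonexistence in the stationary problem]\label{elliptic}
Let $d=1$ and $N=2$. There are an interval $I$ and $C^\infty$ rewards $f_j(x,a)$ such that the game \eqref{coef} satisfies \eqref{A1}--\eqref{A3} and the exit-time game has no stationary equilibrium, pure or mixed, at any $x_0\in I$.
\end{teo}

These statements concern exact equilibria without memory. We make no claim about approximate or history-dependent equilibria, and we do not know whether Theorem \ref{smooth} holds for two players.

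\section{Preliminary material}

We use the weight $\omega(x)=\exp(-\sqrt{1+|x|^2})$, for which $|D\omega|\le\omega$ and $|D^2\omega|\le C\omega$.

\subsection{Linear equations}

The following facts are classical.

\begin{lemma}[Linear theory]\label{linear}
There is $\eps_0(d)\in(0,1/2]$ with the following property. Let $\bar A,\bar b$ be Borel functions with $|\bar A-1|,|\bar b|\le\eps_0$, and put $Ly=\bar Ay''+\Dp y+\bar by'$. Let $F$ satisfy $\sup_x\|F\|_{L^q((0,T)\times B_1(x))}<\infty$.
\begin{itemize}
\item[(i)] The martingale problem for $L$ is well posed.
\item[(ii)] The problem $\partial_ty+Ly+F=0$, $y(T,\cdot)=0$, has a unique solution in $\W$, and $y(t,x)=\mathbb E_{t,x}\int_t^TF(r,X_r)\,dr$. If $F$ has bounded support, then $y\in W^{1,2}_2(Q)$.
\item[(iii)] If $F\ge0$ and $y(0,x_0)=0$ for some $x_0$, then $F=0$ almost everywhere.
\end{itemize}
\end{lemma}

\begin{proof}
For small $\eps_0$, statement (i) is in \cite[Chapters 6 and 7]{SV}.

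Consider an operator with principal part $\partial_t+\bar A\partial_{x_1}^2+\Dp$ and bounded lower order coefficients. For small $\eps_0$, the Calder\'on--Zygmund estimate for the heat operator and the method of continuity show that it is an isomorphism from $\{y\in W^{1,2}_q(Q):y(T,\cdot)=0\}$ onto $L^q(Q)$. Conjugation by $\omega(\cdot-x)$ changes only the lower order coefficients, with bounds independent of $x$. This gives unique solvability in $\W$. If $F$ has bounded support, conjugation by $1/\omega$ gives $y/\omega\in W^{1,2}_q(Q)$, whence $y\in W^{1,2}_2(Q)$. The representation follows from the It\^o--Krylov formula \cite[Chapter 2]{Kr}.

In (iii), $y$ is a nonnegative supersolution. The Krylov--Safonov weak Harnack inequality \cite[Chapter VII]{Li} gives $y=0$ in $Q$, so $F=0$.
\end{proof}

\begin{lemma}[Energy inequalities]\label{energy}
Let $y\in\W$ solve $\partial_ty-\Dp y=cy''+R$ for $t_0<t<t_1$, where $0\le c\le C_0$ and $R$ is bounded. Let $t\in[t_0,t_1]$, and let double integrals extend over $(t_0,t)\times\R^d$. Then, with $C=C(d,C_0)$,
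\begin{equation}\label{en1}
\int y'(t)^2\omega+\iint c\,(y'')^2\omega\le\int y'(t_0)^2\omega+C\iint (y')^2\omega+2\iint|R|\,(|y''|+|y'|)\,\omega .
\end{equation}
Suppose in addition that $y\in W^{1,2}_2(Q)$ and $c\ge1/2$. If $\eta\in C^2(\R)$ satisfies $\eta(0)=\dot\eta(0)=0$ and $0\le\ddot\eta\le1$, then
\begin{equation}\label{en2}
\int\eta(y'(t))\le\int\eta(y'(t_0))+\frac12\iint\ddot\eta(y')R^2 .
\end{equation}
\end{lemma}

\begin{proof}
Let $\varphi=\omega$ or $\varphi=1$, and first let $y$ be any smooth function with bounded support. Convexity gives $\dot\eta(y')\Dp y'\le\Dp\eta(y')$. Integrating by parts, we obtain
\[
\int\eta(y'(t))\varphi-\int\eta(y'(t_0))\varphi\le-\iint(\partial_ty-\Dp y)\big(\ddot\eta(y')y''\varphi+\dot\eta(y')\varphi'\big)+\iint\eta(y')\Dp\varphi .
\]
By density and the embedding $W^{1,2}_2(Q)\subset C([0,T];H^1)$, this remains true whenever $\varphi^{1/2}y\in W^{1,2}_2(Q)$.

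For \eqref{en1}, take $\varphi=\omega$ and $\eta(z)=z^2/2$, and use $2c|y''y'|\le c(y'')^2+C_0(y')^2$. For \eqref{en2}, take $\varphi=1$ and use $-y''(cy''+R)\le R^2/(4c)$.
\end{proof}

We also record an elementary identity. If $p\in\R$ and $S\in[-1,1]$, then $\Pi p$ lies between $p$ and $S$. Hence, for a Borel function $\lambda=\lambda(p,S)\in[0,1]$,
\begin{equation}\label{between}
p-\Pi p=(1-\lambda)(p-S),\qquad \Pi p-S=\lambda(p-S).
\end{equation}

\subsection{Games with a prescribed Nash system}

Let $N\ge2$, and let $G_j(t,x,\beta,\alpha)$, $j=1,\dots,N$, be bounded Lipschitz functions, where $\alpha,\beta\in[-1,1]^N$. Indices are taken modulo $N$. Write $\alpha^{(j)}$ for the vector $\alpha$ with its $j$-th entry replaced by $\hat\alpha_{j+1}$, and $\beta^{(j)}$ for $\beta$ with its $j$-th entry replaced by $\hat\beta_{j+1}$. Define
\begin{equation}\label{reward}
\begin{split}
f_j={}&-\frac\theta2\Big(\alpha_j^2+\beta_j^2+(\hat\alpha_j-\alpha_{j-1})^2+(\hat\beta_j-\beta_{j-1})^2\Big)\\
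&+G_j(T-t,x,\beta^{(j)},\alpha^{(j)})-A(\alpha^{(j)})\hat\alpha_{j+1}-b(\beta^{(j)})\hat\beta_{j+1}+\frac\theta2\big(\hat\alpha_{j+1}^2+\hat\beta_{j+1}^2\big).
\end{split}
\end{equation}
The second line does not depend on $a_j$, and $f_j$ has the regularity of $G_j$.

\begin{lemma}[Realization]\label{real}
The game \eqref{coef}, \eqref{reward} satisfies \eqref{A1}--\eqref{A3}. After the change of variable $t\mapsto T-t$, its Nash system is
\begin{equation}\label{sys}
\begin{cases}
\partial_tu_j-\Dp u_j=A(\alpha)(u_j''-\alpha_j)+b(\beta)(u_j'-\beta_j)+G_j(t,x,\beta,\alpha),\\
\alpha=\Pi u'',\qquad\beta=\Pi u',\qquad u(0,\cdot)=0 .
\end{cases}
\end{equation}
If the game has a Markov equilibrium at some $x_0$, then \eqref{sys} has a solution in $\W^N$.
\end{lemma}

\begin{proof}
Condition \eqref{A1} is clear. Omit from $H_j$ the uncontrolled term corresponding to $\Dp$, and let $z_j,p_j$ now denote the first and second derivatives in $x_1$. Then
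\begin{equation}\label{square}
H_j=A(\alpha)p_j+b(\beta)z_j+f_j=-\frac\theta2\big|a_j-(p_j,z_j,\alpha_{j-1},\beta_{j-1})\big|^2+h_j,
\end{equation}
where $h_j$ does not depend on $a_j$. This proves \eqref{A2}. It also shows that the only equilibrium of the static game is
\[
a_j^*=(\Pi p_j,\Pi z_j,\Pi p_{j-1},\Pi z_{j-1}),
\]
which gives \eqref{A3}. At $a^*$ we have $\alpha^{(j)}=\alpha$ and $\beta^{(j)}=\beta$, and substitution yields \eqref{sys}.

Let $\phi$ be an equilibrium at $x_0$, and use the original time variable. By Lemma \ref{linear}, $u_j=J_j(\cdot\,;\phi)$ belongs to $\W$ and solves $\partial_tu_j+\Dp u_j+\bar H_j(\phi)=0$. Here $\bar H_j(\phi)$ is the $\phi$-average of $H_j(t,x,u_j',u_j'';\cdot)$, and we fix Borel versions of the derivatives. Consider the pure Markov strategy
\[
\tilde a_j=(\Pi u_j'',\Pi u_j',\bar\alpha_{j-1},\bar\beta_{j-1}),
\]
where the last two entries are means under $\phi_{j-1}$. Averaging \eqref{square} gives
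\[
D_j:=\bar H_j(\tilde a_j,\phi_{-j})-\bar H_j(\phi)\ge\frac\theta2\int_K|a_j-\tilde a_j|^2\,\phi_j(da_j)\ge0 .
\]
The gain $y=J_j(\cdot\,;\tilde a_j,\phi_{-j})-u_j$ solves the problem of Lemma \ref{linear}(ii), with the coefficients of $(\tilde a_j,\phi_{-j})$ and with $F=D_j$. Thus $y\ge0$, while $y(0,x_0)\le0$ by the equilibrium property. Lemma \ref{linear}(iii) gives $D_j=0$ almost everywhere. Consequently $\phi_j=\delta_{\tilde a_j}$ almost everywhere for all $j$. Hence $\phi$ is the feedback $a^*$, and $u$ solves the Nash system.
\end{proof}

\section{The two-player game}

For $n\ge1$ set
\[
\ell_n=8^{-n},\qquad k_n=2^{(n+2)!},\qquad\kappa_n=2^{n^2}k_n^{-2},\qquad S_n(x)=\sin(k_nx_1).
\]
These numbers satisfy
\begin{equation}\label{num}
k_{n+1}=k_n^{\,n+3},\qquad \ell_n^{-1}<k_n,\qquad\kappa_n\le k_n^{-1},\qquad\kappa_m\le k_n^{-2}\quad\text{for }m>n .
\end{equation}
Fix an even function $\chi\in C^\infty(\R;[0,1])$, supported in $\{1<|z|<6\}$ and equal to $1$ on $\{2\le|z|\le5\}$. The functions $\chi_n(z)=\chi(z/\ell_n)$ have pairwise disjoint supports.

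The next proposition is the main step. The error terms $r_n$ are included for use in Section \ref{secsmooth}.

\begin{prop}[An unsolvable system]\label{core}
Let $T>0$, and let $A$ and $r_n$ be measurable functions on $Q$ with $|A-1|\le\eps_0$ and $|r_n|\le k_n^{-2}$. Let $\rho\in C^\infty(\overline Q)$ vanish for $|x|\ge1$, with $\rho\not\equiv0$. Then there are no $u,w\in\W$ such that $u(0,\cdot)=0$, $w'(0,\cdot)=0$ and, with $s=\Pi w''$,
\begin{align}
\partial_tu-\Dp u&=A\,\big(u''+\rho\,(1-2s^2)\big),\label{equ}\\
\partial_tw-\Dp w&=A\,(w''-s)+\sum_{n\ge1}\kappa_n\chi_n(u')\,(s-S_n+r_n).\label{eqw}
\end{align}
\end{prop}

\begin{proof}
Suppose that $u,w$ exist. The constants below may depend on them, but not on $n$. Let
\[
T_n=\sup\{t\le T:\ |u'|\le7\ell_n\text{ on }[0,t]\times\R^d\},\qquad Q_n=(0,T_n)\times\R^d .
\]
Since $u'$ is uniformly continuous, $T_n>0$. Since $\ell_{n-1}=8\ell_n$, we have $\chi_m(u')=0$ in $Q_n$ for all $m<n$.

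\textbf{Step 1: $s$ is close to $S_n$ where $\chi_n(u')=1$.} Put $e=w+k_n^{-2}S_n$. Then $e''=w''-S_n$ and $|e'(0,\cdot)|\le k_n^{-1}$. By \eqref{eqw} and \eqref{between}, in $Q_n$ we have
\[
\partial_te-\Dp e=c\,e''+R,\qquad c=A(1-\lambda)+\kappa_n\chi_n(u')\lambda\in[0,2],
\]
where $\lambda=\lambda(w'',S_n)$ and
\[
R=\kappa_n\chi_n(u')r_n+\sum_{m>n}\kappa_m\chi_m(u')(s-S_m+r_m).
\]
At most one term of $R$ is nonzero at each point, so \eqref{num} gives $|R|\le3k_n^{-2}$. Moreover, $\iint_Q(|e''|+|e'|)\omega\le C$. Inequality \eqref{en1} and Gronwall's lemma therefore yield
\[
\iint_{Q_n}c\,(e'')^2\omega\le Ck_n^{-2}.
\]
Since $s-S_n=\lambda e''$ and $\lambda^2\le\lambda$, we have $c\,(e'')^2\ge\kappa_n\chi_n(u')(s-S_n)^2$. Dividing by $\kappa_n$, we get
\begin{equation}\label{relax}
\iint_{Q_n}\chi_n(u')\,(s-S_n)^2\,\omega\le C\,2^{-n^2}.
\end{equation}

\textbf{Step 2: $|u'|$ cannot exceed $6\ell_n$.} We regard \eqref{equ} as a linear equation whose source is bounded and has bounded support. Lemma \ref{linear}(ii), with time reversed, gives $u\in W^{1,2}_2(Q)$. Introduce the corrector
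\[
\Phi=\frac{\rho\cos(2k_nx_1)}{4k_n^2}.
\]
Because $\cos(2k_nx_1)=1-2S_n^2$, it satisfies
\[
|\Phi'|+|\partial_t\Phi|+|\Dp\Phi|+|\Phi''+\rho(1-2S_n^2)|\le Ck_n^{-1}\mathbf 1_{\{|x|<1\}} .
\]
Hence $y=u-\Phi$ solves
\[
\partial_ty-\Dp y=Ay''+\tilde R,\qquad|\tilde R|\le C\big(|s-S_n|+k_n^{-1}\big)\mathbf 1_{\{|x|<1\}} .
\]

Fix an even function $\psi\in C^\infty(\R;[0,1])$, not identically zero and supported in $\{3<|z|<4\}$. Define $\eta_n$ by $\ddot\eta_n(z)=\psi(z/\ell_n)$ and $\eta_n(0)=\dot\eta_n(0)=0$. Then $\eta_n\ge0$ and, for some $c_0>0$,
\[
\eta_n(z)=0\ \text{ if }|z|\le3\ell_n,\qquad\eta_n(z)\ge c_0\ell_n^2\ \text{ if }|z|\ge4\ell_n .
\]
Let $n$ be so large that $|\Phi'|\le\ell_n$. Then $\eta_n(y'(0,\cdot))=0$. Furthermore, $\ddot\eta_n(y')\ne0$ implies $2\ell_n\le|u'|\le5\ell_n$, so that $\ddot\eta_n(y')\le\chi_n(u')$. From \eqref{en2} and \eqref{relax} we obtain
\begin{equation}\label{small}
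\int\eta_n(y'(t))\le\frac12\iint_{Q_n}\chi_n(u')\tilde R^2\le C\,2^{-n^2}\qquad\text{for all }t\le T_n .
\end{equation}

Assume that $|u'(t,x)|>6\ell_n$ at some point with $t\le T_n$. By H\"older continuity, $|u'(t,\cdot)|\ge5\ell_n$ on a ball of radius $c_1\ell_n^2$, with $c_1>0$ independent of $n$. On this ball $|y'(t,\cdot)|\ge4\ell_n$. The left-hand side of \eqref{small} is then at least a fixed multiple of $\ell_n^{2+2d}=8^{-(2+2d)n}$, which is impossible for large $n$.

Thus, for all large $n$, we have $|u'|\le6\ell_n$ on $[0,T_n]\times\R^d$. By uniform continuity of $u'$ and the definition of $T_n$, this forces $T_n=T$.

\textbf{Step 3: conclusion.} Letting $n\to\infty$ gives $u'=0$ in $Q$. Since $u\in L^2(Q)$, it follows that $u=0$. Now all the terms $\chi_n(u')$ vanish. By \eqref{between} with $S=0$, equation \eqref{eqw} becomes $\partial_tw-\Dp w=cw''$ with $0\le c\le2$. Inequality \eqref{en1} and Gronwall's lemma give $w'=0$, so $s=0$ almost everywhere. Equation \eqref{equ} reduces to $A\rho=0$, a contradiction.
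\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $\rho\in C_c^\infty(B_1)$, $\rho\not\equiv0$, and define the rewards by \eqref{reward} with
\begin{equation}\label{G}
G_1=A(\alpha)\big(\alpha_1+\rho\,(1-2\alpha_2^2)\big),\qquad
G_2=\sum_{n\ge1}\kappa_n\chi_n(\beta_1)\big(\alpha_2-S_n(x)\big).
\end{equation}
They do not depend on $t$ or $T$. The $n$-th term of $G_2$ has $C^{1,\gamma}$ norm at most $C\kappa_nk_n^{1+\gamma}=C2^{n^2}k_n^{\gamma-1}$. Its derivatives of order $l$ in the actions are bounded by $C_l\kappa_n8^{nl}$. Both bounds are summable, so the rewards have the stated regularity. Lemma \ref{real} gives \eqref{A1}--\eqref{A3}.

Suppose that $(u_1,u_2)\in\W^2$ solves \eqref{sys}. On a short initial interval we have $|u_1'|,|u_2'|\le1$, so the drift terms in \eqref{sys} vanish. There $(u,w)=(u_1,u_2)$ solves \eqref{equ}--\eqref{eqw} with $A=A(\Pi u_1'',\Pi u_2'')$ and $r_n=0$. This contradicts Proposition \ref{core}. By Lemma \ref{real}, there is no Markov equilibrium either.
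\end{proof}

\section{Smooth data}\label{secsmooth}

Estimate \eqref{relax} requires $\kappa_nk_n^2\to\infty$, so the function $G_2$ in \eqref{G} is not of class $C^2$. We shall remove the rough part from the data and let the game produce it, as the second derivative of the value of a third player. Set $\tau=T/3$.

\begin{lemma}[Generation of a rough profile]\label{amp}
There are smooth functions $\mu_2,\mu_3,\nu$ of $t$, functions $F_2,F_3\in C_b^\infty(\overline Q)$, and functions $v_2,v_3\in\W$ of $(t,x_1)$ such that
\[
\partial_tv_2=\mu_2v_2''+\nu v_3'+F_2,\qquad\partial_tv_3=\mu_3v_3''-\nu v_2'+F_3,
\]
and the following hold for $j=2,3$:
\begin{itemize}
\item[(a)] $v_j(0,\cdot)=0$ and $|v_j'|,|v_j''|\le1/2$;
\item[(b)] $\mu_j\ge0$, $\mu_j>0$ on $[0,\tau)$, and $\nu=0$ on $[\tau,T]$;
\item[(c)] for $t\ge2\tau$ we have $\mu_2=F_2=v_2=0$ and $v_3''=\sum_nk_n^{-1}S_n$.
\end{itemize}
\end{lemma}

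\begin{proof}
Let $M(t)=\exp(-\tau/(\tau-t))$ for $t<\tau$, and $M(t)=0$ for $t\ge\tau$. Put
\[
\nu=-\dot M,\qquad\mu=4M^3\nu,\qquad E_n=\exp\big(-k_nM+k_n^2M^4\big),
\]
so that $\dot E_n=(\nu k_n-\mu k_n^2)E_n$. Choose $\xi\in C^\infty(\R;[0,1])$ equal to $1$ on $(-\infty,1/2]$ and to $0$ on $[1,\infty)$, and let $\xi_n(t)=\xi(\sqrt{k_n}M(t))$. Define
\[
V=-\sum_nk_n^{-3}\xi_nE_n\,e^{ik_nx_1},\qquad F=-\sum_nk_n^{-3}\dot\xi_nE_n\,e^{ik_nx_1}.
\]
Term by term, $\partial_tV=\mu V''-i\nu V'+F$.

Since $\sqrt{k_n}M(0)\ge8/e>1$, we have $V(0,\cdot)=0$. On the support of $\xi_n$ we have $M\le k_n^{-1/2}$, hence $E_n\le1$. Therefore $|V'|,|V''|\le\sum_nk_n^{-1}<1/2$. On the support of $\dot\xi_n$ we have $E_n\le\exp(1-\sqrt{k_n}/2)$. Each derivative of the $n$-th term of $F$ costs only a power of $k_n$, so $F\in C_b^\infty$. In particular, $V$ has a bounded time derivative. For $t\ge\tau$ we have $\mu=\nu=F=0$ and $V''=\sum_nk_n^{-1}e^{ik_nx_1}$.

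Take $v_3=\operatorname{Im}V$, $\mu_3=\mu$ and $F_3=\operatorname{Im}F$. For $t\le\tau$ take $v_2=\operatorname{Re}V$. It remains to bring $v_2$ back to zero. Let $\tilde\mu\ge0$ be smooth, not identically zero, and supported in $(\tau,3\tau/2)$. Let $\zeta\in C^\infty(\R;[0,1])$ equal $1$ for $t\le3\tau/2$ and $0$ for $t\ge2\tau$. Set
\[
Y=-\sum_nk_n^{-3}\exp\Big(-k_n^2\int_0^t\tilde\mu\Big)\cos(k_nx_1),\qquad v_2=\zeta Y\quad\text{for }t\ge\tau,
\]
and put $\mu_2=\mu+\tilde\mu$, $F_2=\operatorname{Re}F+\dot\zeta Y$. The two definitions of $v_2$ agree at $t=\tau$. All derivatives of $Y$ are bounded for $t\ge3\tau/2$, so $F_2\in C_b^\infty$. The equations and (a)--(c) follow.
\end{proof}

\begin{proof}[Proof of Theorem \ref{smooth}]
Choose $\rho\in C^\infty(\overline Q)$ which vanishes for $|x|\ge1$ and for $t\le2\tau$, and satisfies $\rho(t,0)>0$ for $t>2\tau$. Let $G_1$ be as in \eqref{G}, with this $\rho$, and let
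\begin{align*}
G_2&=\mu_2\alpha_2+\nu\beta_3+F_2+\sum_{n\ge1}\kappa_n\chi_n(\beta_1)\Big(\alpha_2-k_n\alpha_3+k_n\sum_{m<n}k_m^{-1}S_m\Big),\\
G_3&=\mu_3\alpha_3-\nu\beta_2+F_3 .
\end{align*}
For $n\ge2$, the $n$-th term of the series contains no frequency above $k_{n-1}$. Its derivatives of order $l$ are bounded by
\[
C_l\,2^{n^2}k_n^{-1}(8^n+k_{n-1})^l .
\]
This is summable because $k_n=k_{n-1}^{\,n+2}$. Hence the rewards \eqref{reward} belong to $C_b^\infty$. By Lemma \ref{real}, it suffices to derive a contradiction from a solution $(u_1,u_2,u_3)\in\W^3$ of \eqref{sys}.

\textbf{Step 1: the first player.} For $t\le2\tau$ we have $\rho=0$. By \eqref{between}, $u_1$ then solves $\partial_tu_1-\Dp u_1=Au_1''+\tilde bu_1'$ with $|\tilde b|\le\eps_0$. Lemma \ref{linear} gives $u_1=0$ on $[0,2\tau]$. The series in $G_2$ therefore vanishes on this interval.

\textbf{Step 2: the other two players.} Let $e_j=u_j-v_j$ for $j=2,3$. By Lemma \ref{amp}(a) and \eqref{between},
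\[
\partial_te_j-\Dp e_j=c_je_j''+R_j,\qquad c_j=A(1-\lambda_j)+\mu_j\lambda_j,\quad\lambda_j\in[0,1],
\]
where
\[
R_2=b\,(u_2'-\Pi u_2')+\nu(\Pi u_3'-v_3'),\qquad R_3=b\,(u_3'-\Pi u_3')-\nu(\Pi u_2'-v_2').
\]
This holds on $(0,2\tau)$ for $j=2$ and on $(0,T)$ for $j=3$. Since $|v_j'|\le1$, we have $|R_j|\le C(|e_2'|+|e_3'|)$.

On $[0,t_0]$ with $t_0<\tau$, the coefficients $c_j$ are bounded away from zero. We add the inequalities \eqref{en1} for $e_2$ and $e_3$, and use $2|R_je_j''|\le c_j(e_j'')^2+R_j^2/c_j$. Gronwall's lemma gives $e_2'=e_3'=0$ on $[0,t_0]$, and hence on $[0,\tau]$ by continuity.

Suppose next that $e_j'=0$ up to some time $t_0\ge\tau$. For a short time afterwards we have $|u_j'|\le1$ and $\nu=0$, so $R_j=0$. By \eqref{en1}, $e_j'$ remains zero. By continuation, $e_2'=0$ on $[0,2\tau]$ and $e_3'=0$ on $[0,T]$.

\textbf{Step 3: the last interval.} We now know that $u_1(2\tau,\cdot)=0$ and $u_2'(2\tau,\cdot)=0$. For $t\ge2\tau$ we also have $\alpha_3=\sum_mk_m^{-1}S_m$. The bracket in the $n$-th term of $G_2$ thus equals $\alpha_2-S_n+r_n$, where
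\[
r_n=-k_n\sum_{m>n}k_m^{-1}S_m,\qquad|r_n|\le\frac{2k_n}{k_{n+1}}\le k_n^{-2}.
\]
On a short interval starting at $2\tau$ we have $|u_1'|,|u_2'|\le1$. There $(u_1,u_2)$ solves \eqref{equ}--\eqref{eqw}, and $\rho\not\equiv0$. This contradicts Proposition \ref{core}.
\end{proof}

\section{The stationary problem}

Without a time derivative, the relation $s=S_n$ is enforced exactly, however small the coefficient in front of it. Smooth data are then available with two players.

\begin{proof}[Proof of Theorem \ref{elliptic}]
Let $h=1/20$ and $I=(-2h,h)$. Put $\zeta(x)=e^{-1/x}$ for $x>0$, and $\zeta(x)=0$ otherwise. Define the rewards by \eqref{reward} with
\begin{align*}
G_1&=\zeta(-x)\beta_1+\zeta(x)\,(\alpha_1+1-2\alpha_2^2),\\
G_2&=\zeta(-x)\beta_2+\zeta(x)\sum_{n\ge1}e^{-k_n}\chi_n(|\beta|)\,(\alpha_2-S_n).
\end{align*}
These functions belong to $C_b^\infty$, and $|G_j|\le2$. Lemma \ref{real} gives \eqref{A1}--\eqref{A3}.

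Under a stationary profile, the payoff of player $j$ is the $W^{2,\infty}(I)$ solution of $\bar Ay''+\bar by'+\bar f_j=0$ which vanishes on $\partial I$. The Green function of this problem is positive in $I\times I$. We can use this fact in place of Lemma \ref{linear}(iii) in the proof of Lemma \ref{real}. A stationary equilibrium at any $x_0\in I$ therefore yields $u_1,u_2\in W^{2,\infty}(I)$, vanishing on $\partial I$, such that almost everywhere
\begin{equation}\label{ode}
A(\alpha)(u_j''-\alpha_j)+b(\beta)(u_j'-\beta_j)+G_j=0,\qquad\alpha=\Pi u'',\quad\beta=\Pi u' .
\end{equation}
Where $|u_j'|\le1$, this gives $|u_j''|\le5$. By Rolle's theorem $u_j'$ vanishes somewhere, and $5|I|<1$. Hence $|u_j'|<1$ throughout $I$, and the drift terms disappear.

On $(0,h)$, each equation in \eqref{ode} has the form $A(p-\Pi p)+c(\Pi p-S)=0$, with $c\ge0$ and $|S|\le1$. By \eqref{between}, this implies $|p|\le1$, and $p=S$ if $c>0$. Therefore, on $(0,h)$,
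\begin{equation}\label{right}
|u_j''|\le1,\qquad u_1''=2(u_2'')^2-1,\qquad u_2''=S_n\ \text{ where }2\ell_n\le|u'|\le5\ell_n .
\end{equation}

We claim that $u'(0)=0$. On $(-2h,0)$, equation \eqref{ode} gives $u_j''<-1$ wherever $u_j'>0$. If $u_j'(0)>0$, it follows that $u_j'(x)\ge|x|$ on $(-2h,0)$, so $u_j(0)\ge2h^2$. By \eqref{right}, $u_j(h)\ge2h^2-h^2/2>0$, contrary to the boundary condition. The case $u_j'(0)<0$ is symmetric, and the claim follows.

On any subinterval of $(0,h)$ where $2\ell_n\le|u'|\le5\ell_n$, relations \eqref{right} give $u''=(-\cos2k_nx,\sin k_nx)$. There the vector $u'$ changes by at most $3/k_n<3\ell_n$. Thus $|u'|$ cannot pass from $2\ell_n$ to $5\ell_n$. Since $u'(0)=0$ and $n$ is arbitrary, $u'=0$ on $(0,h)$. Then $u_1''=u_2''=0$ there, which contradicts the second relation in \eqref{right}.
\end{proof}

\end{document}
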